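\documentclass[12pt]{scrartcl}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\calO}{{\mathcal{O}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\Large\textsf{\textbf{Poincar\'e series and Cramer's rule for \\ Fuchsian singularities}}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
\noindent
\small
\textsc{Abstract}
By a theorem of Ebeling and Ploog, the Poincar\'e series of a Fuchsian singularity of any genus is a quotient of two Coxeter polynomials. We give a short proof. The dimensions of the graded pieces are the inhomogeneous terms of a first order recursion for explicit lattice vectors, and the formula is Cramer's rule for this recursion.
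\end{quotation}

%%%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}

The automorphic forms of a cocompact Fuchsian group make up a graded ring, whose spectrum is called a Fuchsian singularity. Compactifying and resolving this surface produces a star of curves at infinity: a central curve of genus $g$ with chains of $(-2)$-curves attached. Two extensions of the intersection lattice of this star carry Coxeter elements, in which the central curve contributes an Eichler-Siegel transformation.

Ebeling and Ploog \cite{EP2} proved that dividing the characteristic polynomial of one of these elements by that of the other gives the Poincar\'e series of the ring. The numerator had been computed by Ebeling \cite{Eb2}, and the case $g=0$ is also treated in \cite{EP1} and \cite{LP}. The proof in \cite{EP2} adapts a method of Lenzing \cite[\S18]{Len1}: one inverts an operator over the ring of power series and then studies orbits of the Coxeter element.

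In this note we prove the theorem, for all $g$, by writing down a solution of a linear system. The determinant of the system is the numerator, its right-hand side is the Poincar\'e series, and Cramer's rule gives the formula. The model for this is Ebeling's treatment of Kleinian singularities \cite[\S3]{Eb1}, where Cramer's rule is applied to a recursion of Kostant \cite{Ko}. What we add is a recursion which does the same job in the Fuchsian case. The chains of $(-2)$-curves are dealt with by letting their reflections act as transpositions.

%%%%%%%%%%%%%%%%%%%%%%
\section{Reflections and Eichler-Siegel transformations} \label{sec:ES}

A vector $a$ in an integral lattice is a \emph{root} if $\langle a,a\rangle=-2$. Its reflection is $s_a(x)=x+\langle x,a\rangle a$.

Given an even lattice $V_-$, form the orthogonal sum $V_+:=V_-\oplus U$, where $U=\ZZ u+\ZZ w$ with $\langle u,u\rangle=\langle w,w\rangle=0$ and $\langle u,w\rangle=1$. Put $V_0:=V_-\oplus\ZZ u$. Isometries of $V_-$ are extended to $V_+$ by the identity on $U$. The reflection $s_{u-w}$ fixes $V_-$ pointwise and interchanges $u$ and $w$.

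For $e\in V_-$ with $\langle e,e\rangle=2g-2$, the \emph{Eichler-Siegel transformation} $\psi_{u,e}$ is the isometry of $V_+$ given by
\begin{equation} \label{eq:ES}
 v\mapsto v-\langle v,e\rangle u \quad (v\in V_-), \qquad
 u\mapsto u, \qquad
 w\mapsto w+e+(1-g)u ,
\end{equation}
see \cite[I, \S3]{Ei}. It preserves $V_0$, and its inverse is $\psi_{u,-e}$.

%%%%%%%%%%%%%%%%%%%%%%
\section{The result: A quotient of Coxeter polynomials} \label{sec:result}

Let $A=\bigoplus_{k\geq0}A_k$ be the graded coordinate ring of a normal surface singularity with good $\CC^\ast$-action, and let $\overline X=\mathrm{Proj}(A[z])$, where $\deg z=1$. The singularity is \emph{Fuchsian} if $\overline X$ has trivial canonical sheaf.

We start from the same standard description as \cite{EP2}; see \cite{Dol}, \cite[Lemma~4.1, Theorem~5.1]{Pi} and \cite[(1.2), (1.7)]{Lo}. For a Fuchsian singularity, $Z=\mathrm{Proj}(A)$ is a smooth projective curve, say of genus $g$ and with canonical divisor $D_0$. There are points $p_1,\dotsc,p_r\in Z$ and integers $\alpha_1,\dotsc,\alpha_r\geq2$, where $r\geq0$, such that for all $k\geq0$
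\begin{equation} \label{eq:Ak}
 A_k\cong H^0\big(Z,\calO_Z(D^{(k)})\big), \qquad
 D^{(k)}:=kD_0+\sum_{i=1}^r\Big\lfloor k-\frac{k}{\alpha_i}\Big\rfloor p_i ,
\end{equation}
and such that
\begin{equation} \label{eq:hyp}
 b:=2g-2+r \;>\; \sum_{i=1}^r\frac1{\alpha_i}.
\end{equation}
On the minimal normal crossing resolution $S$ of $\overline X$, the curve at infinity has components $E\cong Z$ and $E^i_j$, for $1\leq i\leq r$ and $1\leq j<\alpha_i$. Their intersection numbers are
\begin{equation} \label{eq:star}
 \langle E,E\rangle=2g-2, \quad
 \langle E^i_j,E^i_j\rangle=-2, \quad
 \langle E^i_j,E^i_{j+1}\rangle=\langle E^i_{\alpha_i-1},E\rangle=1,
\end{equation}
and zero for all other pairs of components.

Take for $V_-$ the lattice with these curves as a basis, and put
\[ c:=s_{E^1_1}\dotsm s_{E^1_{\alpha_1-1}}\dotsm s_{E^r_1}\dotsm s_{E^r_{\alpha_r-1}} . \]
The two Coxeter elements and their characteristic polynomials are
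\begin{equation} \label{eq:cox}
\begin{aligned}
 \tau_0&:=c\,\psi_{u,E} &&\text{on } V_0, \qquad & \Delta_0(t)&:=\det(1-t\tau_0^{-1}), \\
 \tau_+&:=c\,\psi_{u,E}\,s_{u-w} &&\text{on } V_+, \qquad & \Delta_+(t)&:=\det(1-t\tau_+^{-1}).
\end{aligned}
\end{equation}

\begin{theorem}[Ebeling, Ploog] \label{thm:main}
The Poincar\'e series $p_A(t)=\sum_{k\geq0}\dim(A_k)\,t^k$ of any Fuchsian singularity satisfies
\[ p_A=\frac{\Delta_+}{\Delta_0}. \]
\end{theorem}

\begin{remark}
In \cite[Proposition~1]{Eb2}, the Eichler-Siegel transformation is split into pseudo-reflections, $\Delta_+$ is evaluated by a determinant formula from Bourbaki, and the outcome is compared with a closed expression for $p_A$. The calculation is displayed for $r=0$, and the general case is referred to a Laplace expansion. In the proof below, none of $\Delta_+$, $\Delta_0$, $p_A$ has to be evaluated in closed form. A version of the formula for the Coxeter polynomials of a weighted projective curve and of the associated singularity category is given by Lenzing \cite{Len2}.
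\end{remark}

%%%%%%%%%%%%%%%%%%%%%%
\section{The proof}

As in \cite{EP2}, we separate a statement on lattices from an application of Riemann-Roch. Theorem~\ref{thm:main} is the combination of Propositions~\ref{prop:lattice} and~\ref{prop:dim}.

\subsection{A recursion in even lattices}

Here $V_-$ may be any even lattice, $c$ any isometry of $V_-$, and $E\in V_-$ any vector. Write $\langle E,E\rangle=2g-2$ and define $\tau_0,\tau_+,\Delta_0,\Delta_+$ by \eqref{eq:cox}. Put
\[ \sigma:=c^{-1}, \qquad F_k:=E+\sigma E+\dotsb+\sigma^{k-1}E \quad (k\geq1), \]
and
\[ a_0:=1, \qquad a_1:=g, \qquad a_k:=1-g+\langle F_k,E\rangle \quad (k\geq2). \]

\begin{proposition} \label{prop:lattice}
We have $\Delta_+/\Delta_0=\sum_{k\geq0}a_kt^k$.
\end{proposition}

\begin{proof}
By \eqref{eq:ES}, the maps $\tau_0^{-1}=\psi_{u,-E}\,\sigma$ and $\tau_+^{-1}=s_{u-w}\,\psi_{u,-E}\,\sigma$ act as follows, where $v\in V_-$:
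\begin{align}
 \tau_0^{-1}\colon\quad & v\mapsto\sigma v+\langle\sigma v,E\rangle u, && u\mapsto u, \label{eq:t0} \\
 \tau_+^{-1}\colon\quad & v\mapsto\sigma v+\langle\sigma v,E\rangle w, && u\mapsto w, && w\mapsto u-E+(1-g)w. \label{eq:t+}
\end{align}
Set $y_{-1}:=0$, $y_0:=w$ and $y_k:=u+w-F_k$ for $k\geq1$. Then
\begin{equation} \label{eq:rec}
 y_k-\tau_+^{-1}y_{k-1}=a_kw \qquad\text{for all } k\geq0.
\end{equation}
Indeed, this is trivial for $k=0$, and for $k=1$ it is the last formula in \eqref{eq:t+}. For $k\geq2$ we use $\sigma F_{k-1}=F_k-E$ and $\langle E,E\rangle=2g-2$ to get
\[ \tau_+^{-1}y_{k-1}
   = w+\big(u-E+(1-g)w\big)-(F_k-E)-\langle F_k-E,E\rangle w
   = y_k-a_kw . \]

By \eqref{eq:rec}, the vector $y:=\sum_{k\geq0}y_kt^k$ solves the linear system
\[ (1-t\tau_+^{-1})\,y=\Big(\sum\nolimits_{k\geq0}a_kt^k\Big)\,w \]
over $\ZZ[\![t]\!]$. Write it in a basis of $V_-$ followed by $u,w$. The $w$-coordinate of $y$ is $1/(1-t)$, so Cramer's rule for this coordinate reads
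\[ \frac{\Delta_+}{1-t}=\delta\cdot\sum\nolimits_{k\geq0}a_kt^k , \]
where $\delta$ is the minor of $1-t\tau_+^{-1}$ obtained by deleting the row and the column of $w$. Modulo $w$, the map \eqref{eq:t+} sends $v$ to $\sigma v$ and $u$ to $0$. Hence $\delta=\det(1-t\sigma|_{V_-})$, which equals $\Delta_0/(1-t)$ by \eqref{eq:t0}.
\end{proof}

\subsection{Dimensions from cyclic permutations}

We return to the lattice $V_-$, the isometry $c$ and the curve $E$ of Section~\ref{sec:result}.

\begin{proposition} \label{prop:dim}
We have $a_k=\dim A_k$ for all $k\geq0$.
\end{proposition}

\begin{proof}
As $D^{(0)}=0$ and $D^{(1)}=D_0$, we have $\dim A_0=1$ and $\dim A_1=g$. Let $k\geq2$.

We use the classical coordinates for root systems of type $A$. Let $\Lambda$ be the lattice with an orthogonal basis consisting of a vector $h$ of square $b$ and vectors $\eps^i_j$ of square $-1$, for $1\leq i\leq r$ and $1\leq j\leq\alpha_i$. The vectors
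\[ E^i_j=\eps^i_j-\eps^i_{j+1}, \qquad E=h+\sum_{i=1}^r\eps^i_{\alpha_i} \]
are linearly independent and have the products \eqref{eq:star}, so they identify $V_-$ with a sublattice of $\Lambda$. The reflection in $E^i_j$ interchanges $\eps^i_j$ and $\eps^i_{j+1}$ and fixes the other basis vectors. Thus $\sigma$ fixes $h$ and permutes $\eps^i_1,\dotsc,\eps^i_{\alpha_i}$ in a single cycle for each $i$, whence
\[ \langle\sigma^\ell E,E\rangle=b-\#\{\,i : \alpha_i \text{ divides } \ell\,\}. \]
There are $\lceil k/\alpha_i\rceil$ multiples of $\alpha_i$ among $\ell=0,\dotsc,k-1$. Summing over $\ell$ and comparing with \eqref{eq:Ak}, we obtain
\begin{equation} \label{eq:deg}
 \langle F_k,E\rangle=kb-\sum_{i=1}^r\Big\lceil\frac{k}{\alpha_i}\Big\rceil=\deg D^{(k)} .
\end{equation}
Since $\lceil k/\alpha_i\rceil\leq1+(k-1)/\alpha_i$, inequality \eqref{eq:hyp} shows that
\[ \deg D^{(k)}\geq2g-2+(k-1)\Big(b-\sum_{i=1}^r\frac1{\alpha_i}\Big)>2g-2 . \]
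Riemann-Roch now gives $\dim A_k=1-g+\deg D^{(k)}=a_k$.
\end{proof}

This proves Theorem~\ref{thm:main}.

\begin{remark}
The statements of the two propositions correspond to those in \cite[\S3.1, \S3.2]{EP2}. In particular, the identity \eqref{eq:deg} and its use in Riemann-Roch are due to Ebeling and Ploog. For the first proposition they extend $\tau_0$ to $V_+$, invert $1-t\tau_0^{-1}$, take the determinant of a rank one perturbation of the identity, pass to differences along the orbit of $u-w$, and reduce these to the orbit of $E$ by two further identities. All of this is replaced by \eqref{eq:rec} and Cramer's rule, and their correction term $g+t$ is absorbed in the initial values $y_{-1},y_0$. For the second proposition they divide $V_0$ by its radical and compute the orbit of $E$ in the basis of curves. Here it is enough to know that $(1\;2)(2\;3)\dotsm(\alpha-1\;\,\alpha)$ is an $\alpha$-cycle.
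\end{remark}

\begin{remark}
The lattice $\Lambda$ also displays the denominator. We have $\det(1-t\sigma|_\Lambda)=(1-t)\prod_i(1-t^{\alpha_i})$, and reflections in roots of $V_-$ act trivially on the $r$-dimensional space $(\Lambda/V_-)\otimes\QQ$. So \eqref{eq:t0} gives $\Delta_0=(1-t)^{2-r}\prod_i(1-t^{\alpha_i})$ for every $g$. This is the polynomial called $\psi_A$ in \cite{Eb1}.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%
\section{The interpretation: A recursion of McKay type}

The following two comments explain the recursion \eqref{eq:rec}; the proof does not depend on them. For the interpretation of $\tau_0$ and $\tau_+$ by autoequivalences, which is a separate matter, we refer to \cite[\S4]{EP2}.

\paragraph{Restriction to the central curve.}
An element $F\in V_-$ is a divisor on $S$, and $\chi(\calO_S(F)|_E)=1-g+\langle F,E\rangle$. Therefore \eqref{eq:ES} yields
\[ \psi_{u,E}(u+w-F)=u+w-(F-E)+\chi\big(\calO_S(F)|_E\big)\,u . \]
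On such vectors, the Eichler-Siegel transformation thus records the exact sequence
\[ 0\to\calO_S(F-E)\to\calO_S(F)\to\calO_S(F)|_E\to0 . \]
These vectors are fixed by $s_{u-w}$, and the divisors $F_k$ are chosen so that $c(F_k-E)=F_{k-1}$. For $k\geq2$ this gives $\tau_+y_k=y_{k-1}+\chi(\calO_S(F_k)|_E)\,u$, which is \eqref{eq:rec} because $\tau_+w=u$.

\paragraph{Kleinian singularities.}
For a finite group $G\subset\mathrm{SU}(2)$, let $v_m$ be the vector of multiplicities of the irreducible representations in $\mathrm{Sym}^m\CC^2$, and let $B$ be the McKay matrix. Kostant's recursion $Bv_m=v_{m+1}+v_{m-1}$ says that $(1-tB+t^2)\sum_m v_mt^m=v_0$. In this system, used in \cite[\S3]{Eb1}, the right-hand side is constant and the Poincar\'e series of the invariants is a coordinate of the solution. Cramer's rule then gives a minor divided by the determinant. In our system the roles are exchanged: the coordinate is just $1/(1-t)$ and the Poincar\'e series is the right-hand side. This is why the larger lattice contributes the denominator for Kleinian singularities and the numerator for Fuchsian ones.

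\end{document}
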